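\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathscr A}
\newcommand{\LL}{\mathscr L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}

\title{Uniqueness in law for free diffusions with irregular drift
via approximation of the Kolmogorov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the equation $\mathrm dX_t=b(t,X_t)\ud t+\mathrm dS_t$, where $S$ is
a free Brownian motion and $b$ acts by functional calculus. It is proved to be
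well posed in law, from every bounded initial datum, when $b$ is bounded,
continuous, and H\"older continuous in space with any positive exponent. A
modulus of continuity $o(|\log r|^{-1/2})$ is enough. All the mixed moments of
the corresponding Hermitian matrix diffusions converge. The stationary free
Langevin equation is proved to be unique in law for every compactly supported
distribution with finite free Fisher information.

Earlier uniqueness theorems for these processes need a Lipschitz or monotone
drift. The restriction to one variable cannot be dropped: with three variables,
uniqueness in law fails for every H\"older exponent below one.
\end{abstract}

\bigskip

{\bf KEY WORDS AND PHRASES:} Free stochastic differential equations;
Regularization by noise; Free Fisher information; $L^1$-uniqueness; Matrix
diffusions.

\medskip

{\bf 2020 AMS MATH CLASSIFICATION:} 46L54, 60H50, 60B20, 47D07

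\section{Introduction}

This paper establishes that a free Brownian motion $S$ restores uniqueness in
law for differential equations whose drift is far from Lipschitz. The equation
is
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t b(r,X_r)\ud r+S_t,\qquad t\in[0,T],
\end{equation}
where $X_t$ is a self-adjoint element of a tracial von Neumann algebra and the
real function $b(r,\cdot)$ is applied to it by functional calculus.

Equation \eqref{eq:sde} is the formal limit, as $N\to\infty$, of a diffusion
of $N\times N$ Hermitian matrices. For fixed $N$, Girsanov's theorem gives
uniqueness in law for every bounded drift. The relative entropy of the change
of measure is of order $N^2$, so this argument is lost in the limit. One is left
with the question of whether the free equation is any better behaved than
$\dot x=b(t,x)$, which has many solutions already for $b(x)=|x|^\alpha$,
$0<\alpha<1$.

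The \emph{law} of $X$ is the collection of all the numbers
$\tau(X_{t_1}\cdots X_{t_n})$, with the times in arbitrary order. It contains
much more than the spectral distributions of the single operators $X_t$. For
matrices, it also describes the relative positions of the eigenspaces at
different times. We prove that it is unique in two situations.
Theorem \ref{th:holder} covers every bounded initial datum and every bounded
continuous drift whose modulus of continuity in space is $o(|\log r|^{-1/2})$.
Theorem \ref{th:fisher} covers the stationary Langevin equation, in which $-2b$
is the conjugate variable of $X_0$, whenever the free Fisher information of
$X_0$ is finite. In the second case $b$ can be discontinuous and unbounded.

\smallskip

Both proofs follow one scheme. By It\^o's formula the mixed moments satisfy a
triangular system. If two solutions agree up to a given level of this system,
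their difference at the next level solves a linear equation, in which the same
generator $\LL_r$ acts on each entry. We test it with smooth functions $u_n$
such that $(\partial_r+\LL_r)u_n\to0$ in $L^1$. Nothing is required of the
derivatives of $u_n$ taken separately, and a convexity argument makes the
$u_n$ uniformly bounded. This gives Theorem \ref{th:criterion}. To produce the
$u_n$ we use two properties of the flux associated with $\LL_r$, once it is
extended to the upper half-plane. It has a sign at the maxima of the
distribution function, and a suitable quotient of it is subharmonic
(Lemma \ref{lm:flux}).

\medskip

Three lines of earlier work are relevant.

The \emph{fixed point approach} rests on the stochastic calculus of Biane and
Speicher \cite{BS98}. Locally operator Lipschitz coefficients are treated in
\cite{BS01,Kargin} and convex potentials in \cite{GS}. The most recent results
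are those of Wei and Yin \cite{WY1,WY2} and of Jekel, Kemp and Nikitopoulos
\cite{JKN}, who allow locally Lipschitz scalar functions. Convergence of the
mixed moments of the matrix models is proved in \cite{WY2} for locally operator
Lipschitz coefficients. Under all these hypotheses the equation without noise
already has a unique solution.

\emph{Stationary solutions} were studied by Shlyakhtenko \cite{Sh} in
connection with free entropy dimension. He solved the Langevin equation for
analytic conjugate variables, and Dabrowski \cite{Da14} for Lipschitz ones.
In \cite{Da10} Dabrowski constructed a stationary solution, in a larger
algebra, under finite free Fisher information alone. As far as we know,
uniqueness in this generality was open even for one variable. Its classical
counterparts are the Markov uniqueness theorem of R\"ockner and Zhang
\cite{RZ} and the $L^1$-uniqueness results in \cite{Stannat,Eberle}.

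The \emph{Dyson equation} governs the spectral distribution of $X_t$. It has
been analyzed as a gradient flow \cite{LLX} and through a comparison principle
for its primitive \cite{BKM,BDLL,BLL}; the last paper also considers some
drifts that are not Lipschitz. These works concern one time at a time. We use
the comparison idea in a preliminary step, Proposition \ref{pr:marginals}.
For $b=0$, uniqueness for the classical martingale problem attached to free
Brownian motion is proved in \cite{Wang}.

With respect to the first two groups of results, the gains are these:
(i) Lipschitz continuity is replaced by a logarithmic modulus, so that
uniqueness is an effect of the noise; (ii) the same hypothesis gives almost
sure convergence of all the mixed moments of the matrix diffusions; (iii) in
one variable, Dabrowski's process is shown to be the only stationary solution,
with no assumption beyond finite Fisher information. In exchange we have one
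variable and additive noise, and our conclusion is uniqueness in law. We make
no claim about pathwise uniqueness.

\medskip

Section \ref{sec:prelim} contains the notation and the lemma on the flux.
Section \ref{sec:setting} introduces the equation and reduces uniqueness in law
to an approximation property of the Kolmogorov equation. The two uniqueness
theorems are proved in Section \ref{sec:uniqueness}. Section \ref{sec:example}
gives a counterexample in three variables.

\section{Preliminary definitions and results}\label{sec:prelim}

Fix $T>0$. Let $\A$ be a von Neumann algebra with a faithful normal tracial
state $\tau$, and let $(\A_t)_{t\in[0,T]}$ be an increasing family of unital von
Neumann subalgebras. We write $\|\cdot\|$ for the operator norm and
$\|\cdot\|_p$ for the norm of $L^p(\A,\tau)$. The \emph{law} of a family of
self-adjoint elements is the collection of the traces of all the monomials in
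them. A \emph{free Brownian motion} is an adapted self-adjoint process $S$ with
$S_0=0$ such that, for $s<t$, the increment $S_t-S_s$ is centered semicircular
of variance $t-s$ and free from $\A_s$. For $\Delta=S_t-S_s$ and $c,c'\in\A_s$
this implies
\begin{equation}\label{eq:free}
\|\Delta\|=2\sqrt{t-s},\qquad \tau(c\Delta)=0,\qquad
\tau(c\Delta c'\Delta)=(t-s)\tau(c)\tau(c').
\end{equation}
We refer to \cite{AGZ,MS} for free probability and random matrices.

Let $\mu$ be a probability measure on a compact interval $I$. For
$f\in C^2(I)$ put
\begin{equation}\label{eq:L}
L_\mu f(y)=\int\frac{f(y')-f(y)-f'(y)(y'-y)}{(y'-y)^2}\,\mu(\mathrm dy'),
\end{equation}
the integrand being $f''(y)/2$ at $y'=y$. Thus
$\|L_\mu f\|_\infty\le\frac12\|f''\|_\infty$.

A point of the upper half-plane is always written $z=x+i\eta$, and the
subscripts $x$ and $\eta$ denote partial derivatives. We set
\[
P_z(y)=\frac1\pi\,\frac{\eta}{(x-y)^2+\eta^2},\qquad
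\chi_z(y)=1-\frac1\pi\im\log(z-y),
\]
with the principal logarithm. Then $\partial_x\chi_z=P_z=-\chi_z'$, where the
prime is the derivative in $y$. As $\eta\to0$, $\chi_z$ tends pointwise to
$\mathbf 1_{(-\infty,x)}+\frac12\mathbf 1_{\{x\}}$. For fixed $\eta$, the map
$x\mapsto\chi_z\in C^2(I)$ extends continuously to
$\overline\R=[-\infty,\infty]$, with the constants $0$ and $1$ as end values.

Given $\mu$ and a finite real signed measure $\sigma$ on $I$, define real
functions $g,p,q,\Sigma$ on the upper half-plane by
\[
G(z)=\int\frac{\mu(\mathrm dy)}{z-y}=g(z)-i\pi p(z),\qquad
q(z)=\int P_z\ud\sigma,\qquad \Sigma(z)=\int\chi_z\ud\sigma .
\]
They are harmonic, $p=\int P_z\ud\mu>0$ and $\Sigma_x=q$. We call \emph{flux}
the function
\begin{equation}\label{eq:J}
J(z)=\int L_\mu\chi_z\ud\sigma+g(z)q(z).
\end{equation}

\begin{Lemma}\label{lm:flux}
\begin{itemize}
\item[(i)] $\int L_\mu\chi_z\ud\mu=\frac1{2\pi}\im\big(G(z)^2\big)$.
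\item[(ii)] If $\Sigma(\cdot+i\eta)$ attains its maximum over $\R$ at $x$, then
$q(z)=0$ and $J(z)\le0$.
\item[(iii)] For every $c\in\R$, the function $(c-J)^+/p$ is subharmonic in the
upper half-plane.
\end{itemize}
\end{Lemma}

\begin{proof}
For $R_z(y)=(z-y)^{-1}$, formula \eqref{eq:L} gives
\begin{equation}\label{eq:resolvent}
L_\mu R_z=G(z)R_z^2 .
\end{equation}
Let $U(z)=\int R_z\ud\sigma$ and $F(z)=-\int L_\mu\log(z-\cdot)\ud\sigma$.
These functions are holomorphic, $\int L_\mu\chi_z\ud\sigma=\frac1\pi\im F(z)$,
and $F'=GU'$ by \eqref{eq:resolvent}. Moreover $F$ and $G$ tend to $0$ as
$x\to-\infty$. For $\sigma=\mu$ we get $F=G^2/2$, which is (i).

By the Cauchy--Riemann equations, $U'=-\pi(q_\eta+iq_x)$, $g_x=-\pi p_\eta$
and $g_\eta=\pi p_x$. Differentiating $J=\frac1\pi\im F+gq$ we obtain
\begin{equation}\label{eq:gradJ}
J_x=\pi(pq_\eta-qp_\eta),\qquad J_\eta=-\pi(pq_x-qp_x).
\end{equation}
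It follows that
\[
\Delta J=2\pi(p_xq_\eta-p_\eta q_x)=\frac{2\,\nabla p\cdot\nabla J}{p}.
\]
Since $p$ is harmonic, $w=(c-J)/p$ satisfies $\Delta w=2w|\nabla p|^2/p^2$.
So $w$ is subharmonic where it is positive, and (iii) follows.

To prove (ii), fix $\eta$ and regard $p,q,\Sigma,J$ as functions on the line.
The normal derivative of a Poisson integral is given by
\[
\pi p_\eta(u)=\mathrm{p.v.}\int\frac{p(v)-p(u)}{(v-u)^2}\ud v,
\]
and likewise for $q$. The principal values converge uniformly, because $p$ and
$q$ are bounded together with their first two derivatives. By
\eqref{eq:gradJ},
\[
J_x(u)=\mathrm{p.v.}\int k(u,v)\ud v,\qquad
k(u,v)=\frac{p(u)q(v)-q(u)p(v)}{(v-u)^2}.
\]
We claim that
\begin{equation}\label{eq:Jdouble}
J(x)=\iint_{u<x<v}k(u,v)\ud u\ud v .
\end{equation}
Indeed $|k(u,v)|\le C(1+u^2)^{-1}\min\{|v-u|^{-1},|v-u|^{-2}\}$. Hence the
double integral converges absolutely, and it tends to $0$ as $x\to-\infty$, as
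$J$ does. If $k$ is restricted to $\{|v-u|>\varepsilon\}$, antisymmetry shows
that the increment of the double integral between $x_1$ and $x_2$ is
$\int_{x_1}^{x_2}\int_{|v-u|>\varepsilon}k\ud v\ud u$. Letting
$\varepsilon\to0$ gives \eqref{eq:Jdouble}.

At a maximum point $x$ of $\Sigma$ we have $q(x)=0$. So $|q(v)|\le C|v-x|$,
and the two terms of $k$ are separately integrable over $\{u<x<v\}$. For
$u<x<v$, integration by parts gives
\begin{align*}
\int_x^\infty\frac{q(v')}{(v'-u)^2}\ud v'
 &=2\int_x^\infty\frac{\Sigma(v')-\Sigma(x)}{(v'-u)^3}\ud v'\le0,\\
\int_{-\infty}^x\frac{q(u')}{(v-u')^2}\ud u'
 &=2\int_{-\infty}^x\frac{\Sigma(x)-\Sigma(u')}{(v-u')^3}\ud u'\ge0 .
\end{align*}
Since $p>0$, \eqref{eq:Jdouble} yields $J(x)\le0$.
\end{proof}

We shall combine (ii) with the following elementary fact.

\begin{Lemma}\label{lm:max}
Let $\Psi(r)=\int_s^r\dot\Psi(r')\ud r'$, where
$\dot\Psi\colon[s,t]\to C(\overline\R)$ is bounded and measurable, and let
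$e\in L^1(s,t)$ be nonnegative. Suppose that, for almost every $r$, we have
$\dot\Psi(r)(x)\le e(r)$ at each maximum point $x$ of $\Psi(r)$. Then
$\Psi(r)\le\int_s^te$ for all $r\in[s,t]$.
\end{Lemma}

\begin{proof}
The function $\max\Psi(\cdot)$ is Lipschitz and vanishes at $s$. At almost
every $r$ it is differentiable and $\Psi$ has derivative $\dot\Psi(r)$ in
$C(\overline\R)$. If $x$ maximizes $\Psi(r)$, then
$\max\Psi(\cdot)-\Psi(\cdot)(x)$ has a minimum at $r$. So the derivative of
$\max\Psi$ at $r$ equals $\dot\Psi(r)(x)\le e(r)$.
\end{proof}

\section{The setting of the problem and the Kolmogorov equation}
\label{sec:setting}

\subsection{The free stochastic differential equation}

Let $b\colon[0,T]\times\R\to\R$ be a Borel function.

\begin{Definition}\label{def:solution}
A {\bf solution} of \eqref{eq:sde} consists of a filtered algebra
$(\A,\tau,(\A_t))$, a free Brownian motion $S$ and an adapted self-adjoint
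process $X$ such that
\begin{itemize}
\item[(i)] $\sup_t\|X_t\|<\infty$;
\item[(ii)] $r\mapsto b(r,X_r)$ is bounded and Bochner measurable with values
in $L^2(\A,\tau)$;
\item[(iii)] \eqref{eq:sde} holds for every $t$.
\end{itemize}
The spectral distributions $\mu_t$ of the $X_t$ are its {\bf marginals}. The
solution is {\bf stationary} if $\mu_t$ does not depend on $t$.
\end{Definition}

The process $X$ need not belong to the algebra generated by $X_0$ and $S$, so
these are weak solutions in the probabilistic sense.

Given a solution, we fix a compact interval $I$ containing all the spectra and
we put
\[
\LL_rf=b(r,\cdot)f'+L_{\mu_r}f,\qquad f\in C^2(I).
\]
Then $\|\LL_rf\|_{L^1(\mu_r)}\le C\|f\|_{C^2(I)}$, uniformly in $r$. For
$r\ge s$ and $a_1,\dots,a_k\in\A_s$, the quantity
\[
M_r(f_1,\dots,f_k)=\tau\big(f_1(X_r)a_1f_2(X_r)a_2\cdots f_k(X_r)a_k\big)
\]
is called a \emph{mixed moment of length $k$}, with entries $f_i$ and
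coefficients $a_i$. By H\"older's inequality, for each $i$,
\begin{equation}\label{eq:holder}
|M_r(f_1,\dots,f_k)|\le\|f_i\|_{L^1(\mu_r)}\prod_{j\ne i}\|f_j\|_\infty
\prod_{j}\|a_j\| .
\end{equation}

The next lemma is a traced form of the free It\^o formula of \cite{BS98}.
Equations of this kind are the basis of the construction in \cite{Da10}. We
include the proof because our drift lies only in $L^2$.

\begin{Lemma}\label{lm:ito}
For polynomials $f_1,\dots,f_k$ and $t\ge s$,
\begin{multline}\label{eq:ito}
M_t(f_1,\dots,f_k)=M_s(f_1,\dots,f_k)\\
+\int_s^t\Big(\sum_{i=1}^kM_r(f_1,\dots,\LL_rf_i,\dots,f_k)+Q_r\Big)\ud r .
\end{multline}
Here $Q_r=0$ if $k=1$. If $k\ge2$, $Q_r$ is a finite linear combination of
products of two mixed moments at time $r$. These have length at most $k-1$,
polynomial entries, and coefficients among $a_1,\dots,a_k$. The form of the
combination depends only on $f_1,\dots,f_k$.
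\end{Lemma}

\begin{proof}
We may take $f_i(y)=y^{n_i}$. Write $X_{r+\delta}=X_r+\Delta+B$, where
$\Delta=S_{r+\delta}-S_r$ and $B$ is the increment of the drift. Then
$\|B\|\le C$ and $\|B\|_2\le C\delta$. Expand $M_{r+\delta}$ in $\Delta$ and
$B$. By \eqref{eq:free} and H\"older's inequality, $M_{r+\delta}-M_r$ equals,
up to $O(\delta^{3/2})$, the sum of the terms with one $B$ and no $\Delta$ and
of the terms with two $\Delta$'s and no $B$. We sum over a partition of $[s,t]$
and let the mesh go to zero. The sums converge because $X$ is bounded and
$L^2$-continuous.

The terms with one $B$ replace $f_i$ by $b(r,\cdot)f_i'$. By \eqref{eq:free},
two $\Delta$'s in the same entry replace $f_i$ by
\[
\sum_{l+l'+l''=n_i-2}y^{l+l''}\,\tau(X_r^{l'})=L_{\mu_r}f_i(y).
\]
Two $\Delta$'s in entries $i<j$ give the sum, over $l+l'=n_i-1$ and
$m+m'=n_j-1$, of
\[
\tau\big(X_r^{m+l'}a_if_{i+1}(X_r)\cdots f_{j-1}(X_r)a_{j-1}\big)\,
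\tau\big(X_r^{l+m'}a_jf_{j+1}(X_r)\cdots f_{i-1}(X_r)a_{i-1}\big),
\]
the indices in the second factor being read cyclically. The two factors have
lengths $j-i$ and $k-(j-i)$.
\end{proof}

For $k=1$, the product rule and the density of polynomials in
$C^2([s,t]\times I)$ give, for $\varphi$ in that space and $a\in\A_s$,
\begin{equation}\label{eq:dynkin}
\tau\big(\varphi(t,X_t)a\big)-\tau\big(\varphi(s,X_s)a\big)
=\int_s^t\tau\big((\partial_r+\LL_r)\varphi(r,X_r)\,a\big)\ud r .
\end{equation}
The case $a=1$ is the weak form of the Dyson equation for $(\mu_t)$.

\subsection{The Kolmogorov equation}

The operators $\LL_r$ depend on the solution only through its marginals. We
denote by $\nu$ the measure $\mu_r(\mathrm dy)\ud r$ on $[s,t]\times I$.

\begin{Definition}\label{def:strong}
The Kolmogorov equation is {\bf strongly solvable} along $(\mu_r)$ if, for all
$0\le s<t\le T$ and every real $f\in C(I)$, there are real functions
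$u_n\in C^2([s,t]\times I)$ such that
\begin{equation}\label{eq:approx}
u_n(t,\cdot)\to f\ \text{ in }L^1(\mu_t),\qquad
(\partial_r+\LL_r)u_n\to0\ \text{ in }L^1(\nu).
\end{equation}
\end{Definition}

\begin{Remark}
The word ``strong'' has here the meaning it has in the theory of PDEs.
Approximating sequences that are not assumed to be bounded, and whose
derivatives are not assumed to converge, appear in the verification theorems of
Gozzi and Russo \cite{GR} and of Fabbri and Russo \cite{FR}.
Definition \ref{def:strong} is an $L^1$ version of that notion. For classical
diffusions, the passage from a linear equation to uniqueness in law is well
known, see for instance \cite{Figalli}. In the free case several test functions
have to be used at the same time, and \eqref{eq:holder} then calls for uniform
bounds. The next lemma provides them.
\end{Remark}

\begin{Lemma}\label{lm:bounded}
If the Kolmogorov equation is strongly solvable, the sequence in
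\eqref{eq:approx} can be chosen uniformly bounded.
\end{Lemma}

\begin{proof}
We may assume $|f|\le1$. Let $(u_n)$ satisfy \eqref{eq:approx}. For
$\beta\in C^2(\R)$, formula \eqref{eq:L} gives
\begin{equation}\label{eq:chain}
(\partial_r+\LL_r)\beta(u)=\beta'(u)(\partial_r+\LL_r)u+\Gamma_\beta(u),
\end{equation}
where, omitting the time variable,
\[
\Gamma_\beta(u)(y)=\int
\frac{\beta(u(y'))-\beta(u(y))-\beta'(u(y))(u(y')-u(y))}{(y'-y)^2}
\,\mu_r(\mathrm dy').
\]
Choose $\beta\in C_c^\infty(\R)$ equal to the identity on $[-1,1]$. Define
$\gamma$ by $\gamma''=|\beta''|$ and $\gamma(0)=\gamma'(0)=0$. Then $\gamma$ is
nonnegative, Lipschitz and zero on $[-1,1]$, and
$|\Gamma_\beta(u)|\le\Gamma_\gamma(u)$ by Taylor's formula. Apply
\eqref{eq:dynkin} with $a=1$ and $\varphi=\gamma(u_n)$:
\[
\int\Gamma_\gamma(u_n)\ud\nu\le\int\gamma(u_n(t,\cdot))\ud\mu_t
+\|\gamma'\|_\infty\,\|(\partial_r+\LL_r)u_n\|_{L^1(\nu)} .
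\]
The right-hand side tends to $0$, because $\gamma(f)=0$. By \eqref{eq:chain},
the bounded sequence $\beta(u_n)$ satisfies \eqref{eq:approx}.
\end{proof}

\subsection{Identification of the mixed moments}

\begin{Theorem}\label{th:criterion}
Let $(X,S)$ and $(\tilde X,\tilde S)$ be two solutions of \eqref{eq:sde},
possibly in different algebras. Suppose that they have the same marginals and
that the Kolmogorov equation is strongly solvable along these.
\begin{itemize}
\item[(i)] Let $Z$ and $\tilde Z$ be finite, possibly empty, families of
self-adjoint elements of $\A_0$ and $\tilde\A_0$. If $(Z,X_0)$ and
$(\tilde Z,\tilde X_0)$ have the same law, then so do $(Z,X,S)$ and
$(\tilde Z,\tilde X,\tilde S)$.
\item[(ii)] For $s<t$ and $f\in C(I)$, the conditional expectation of $f(X_t)$
onto $\A_s$ belongs to $W^*(X_s)$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) Let $0=t_0<\dots<t_N=s<t$. Suppose that $(Z,X_{t_0},\dots,X_{t_N})$ has the
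same law as its counterpart for $\tilde X$. We show that $X_t$ can be added to
the family. It is enough to prove that $M_r=\tilde M_r$ for all $r\in[s,t]$,
whenever the entries are polynomials, the coefficients $a_i$ are monomials in
$Z,X_{t_0},\dots,X_{t_N}$, and the $\tilde a_i$ are the corresponding
monomials for the second solution.

We argue by induction on the length $k$. Put $D_r=M_r-\tilde M_r$. By
assumption $D_s=0$. In \eqref{eq:ito} the terms $Q_r$ and $\tilde Q_r$ are
equal: they vanish if $k=1$, and otherwise they involve only shorter moments.
The operators $\LL_r$ are the same for the two solutions. Hence
\[
D_r(f_1,\dots,f_k)=\int_s^r\sum_{i=1}^kD_{r'}(f_1,\dots,\LL_{r'}f_i,\dots,f_k)
\ud r'
\]
for polynomials $f_i$. By the product rule, \eqref{eq:holder} and density, for
$u^1,\dots,u^k\in C^2([s,t]\times I)$ we get
\begin{equation}\label{eq:D}
D_t\big(u^1(t),\dots,u^k(t)\big)=\int_s^t\sum_{i=1}^k
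D_r\big(u^1(r),\dots,(\partial_r+\LL_r)u^i(r),\dots,u^k(r)\big)\ud r .
\end{equation}

Given real polynomials $f_1,\dots,f_k$, let $(u^i_n)_n$ be the bounded sequence
that Lemma \ref{lm:bounded} associates with $f_i$, and insert these sequences
in \eqref{eq:D}. By \eqref{eq:holder}, the right-hand side is bounded in
absolute value by $C\sum_i\|(\partial_r+\LL_r)u^i_n\|_{L^1(\nu)}$, which tends
to $0$. Changing one entry at a time, the same inequality shows that the
left-hand side tends to $D_t(f_1,\dots,f_k)$. So $D_t=0$. The argument applies
with any $r\in\,]s,t]$ in place of $t$, which completes the induction on $k$.

By induction on $N$, the families $(Z,X)$ and $(\tilde Z,\tilde X)$ have the
same law. There is then a trace preserving isomorphism between the von Neumann
algebras they generate. Its extension to $L^2$ maps $b(r,X_r)$ to
$b(r,\tilde X_r)$, so it maps $S_t$ to $\tilde S_t$ by \eqref{eq:sde}.

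(ii) We may take $f$ real. Use \eqref{eq:dynkin} with $\varphi=u_n$ and take
the supremum over the unit ball of $\A_s$. This shows that $u_n(s,X_s)$
converges in $L^1$ to the conditional expectation of $f(X_t)$.
\end{proof}

\section{Uniqueness theorems}\label{sec:uniqueness}

We now check the assumptions of Theorem \ref{th:criterion} in the two cases
described in the introduction.

\subsection{Drifts with a logarithmic modulus of continuity}

\begin{Hypothesis}\label{hp:b}
The function $b\colon[0,T]\times\R\to\R$ is bounded and continuous, and
\[
\omega(\delta):=\sup_{t,\ |x-y|\le\delta}|b(t,x)-b(t,y)|
=o\big(|\log\delta|^{-1/2}\big)\qquad\text{as }\delta\to0 .
\]
\end{Hypothesis}

This hypothesis is in force throughout the subsection. For a solution with
marginals $\mu_t$, the error caused by smoothing at scale $\eta$ is measured by
\[
e^\eta(t)=\sup_{x\in\R}\int\omega(|x-y|)P_{x+i\eta}(y)\,\mu_t(\mathrm dy).
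\]
We control it through a bound on the smoothed density, which extends the
$t^{-1/2}$ bounds of \cite{Biane,BLL}.

\begin{Lemma}\label{lm:error}
For every solution, $\int_0^Te^\eta(t)\ud t\to0$ as $\eta\to0$.
\end{Lemma}

\begin{proof}
Let $G(t,z)=g-ih$ be the Cauchy transform of $\mu_t$, so that $h=\pi p$. Put
\[
\Omega(\eta)=8\sum_{j\ge0}2^{-j}\omega(2^j\eta),\qquad
\kappa(\eta)=1+\int_\eta^1\Omega(\delta)\frac{\mathrm d\delta}{\delta}.
\]
The function $\Omega$ is continuous and
$\Omega(\eta)\le16\,\omega(\sqrt\eta)+C\sqrt\eta$. Therefore
$\Omega(\eta)=o(|\log\eta|^{-1/2})$ and $\kappa(\eta)=o(|\log\eta|^{1/2})$.
We have $\mu_t([x-\delta,x+\delta])\le2\delta\,h(t,x+i\delta)$. Splitting the
line into the sets $\{|x-y|\le\eta\}$ and $\{2^{j-1}\eta<|x-y|\le2^j\eta\}$,
$j\ge1$, we obtain
\begin{equation}\label{eq:dyadic}
\pi\int\omega(|x-y|)P_z(y)\,\mu_t(\mathrm dy)
\le\Omega(\eta)\sup_{\eta'\ge\eta}h(t,x+i\eta').
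\end{equation}
Note that $h\le1/\eta$ everywhere. It is thus enough to prove
\begin{equation}\label{eq:density}
h(t,x+i\eta)\le t^{-1/2}+\kappa(\eta),\qquad t>0,\ 0<\eta\le1,
\end{equation}
for then $\pi\int_0^Te^\eta\le\Omega(\eta)(2\sqrt T+T\kappa(\eta))\to0$.

By \eqref{eq:dynkin} and \eqref{eq:resolvent}, $G$ is continuously
differentiable in $t$ and
\[
\partial_tG=-\big(G+b(t,x)\big)\partial_zG
+\int\frac{b(t,y)-b(t,x)}{(z-y)^2}\,\mu_t(\mathrm dy).
\]
Since $\partial_zG=-h_\eta-ih_x$ and $|z-y|^{-2}=\pi P_z(y)/\eta$, taking
imaginary parts and using \eqref{eq:dyadic} gives
\begin{equation}\label{eq:h}
\partial_th\le-\big(g+b(t,x)\big)h_x+hh_\eta
+\frac{\Omega(\eta)}\eta\sup_{\eta'\ge\eta}h(t,x+i\eta').
\end{equation}

The function $\psi(t,\eta)=2/(\eta+\sqrt{\eta^2+4t})$ satisfies
\[
\partial_t\psi=\psi\psi_\eta,\qquad\psi_\eta<0,\qquad
\psi(0,\eta)=1/\eta,\qquad\psi\le t^{-1/2}.
\]
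For $0<\varepsilon<1$ consider, on $0<\eta\le1$, the barrier
\[
\Lambda(t,\eta)=\psi(t,\eta)+\kappa(\eta)+\varepsilon\eta^{-2}.
\]
It is larger than $1$ and decreasing in $\eta$. We have $h<\Lambda$ if $t=0$,
if $\eta=1$, if $\eta\le\varepsilon$, or if $x$ is at distance at least $1$
from $I$. If $h<\Lambda$ fails somewhere, compactness gives a first time $t>0$
and a point $z$, with $\varepsilon<\eta<1$, at which $h=\Lambda$. At that point
$h_x=0$, $h_\eta=\Lambda_\eta$ and $\partial_th\ge\partial_t\psi$, and the
supremum in \eqref{eq:h} equals $\Lambda(t,\eta)$. Hence
\[
\partial_t\psi\le\Lambda\Big(\Lambda_\eta+\frac{\Omega(\eta)}\eta\Big)
=\Lambda\big(\psi_\eta-2\varepsilon\eta^{-3}\big)<\psi\psi_\eta ,
\]
a contradiction. Letting $\varepsilon\to0$ gives \eqref{eq:density}.
\end{proof}

\begin{Proposition}\label{pr:marginals}
Two solutions with $\mu_0=\tilde\mu_0$ have the same marginals.
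\end{Proposition}

\begin{proof}
Let $W(t,z)=\int\chi_z\ud(\mu_t-\tilde\mu_t)$. By \eqref{eq:dynkin} and
Lemma \ref{lm:flux}(i),
\[
\partial_tW=\frac1{2\pi}\im\big((G+\tilde G)(G-\tilde G)\big)
-\int b(t,y)P_z(y)\,(\mu_t-\tilde\mu_t)(\mathrm dy).
\]
Fix $\eta$ and let $x$ maximize $W(t,\cdot+i\eta)$ over $\overline\R$. If
$x=\pm\infty$, then $\partial_tW=0$ there. Otherwise $p-\tilde p=W_x=0$ at $z$.
Since $W(t,\cdot)$ is bounded and harmonic, $z$ also maximizes it over the
half-plane above the line of height $\eta$. So $g-\tilde g=-\pi W_\eta\ge0$ at
$z$, and the first term equals $-\frac12(p+\tilde p)(g-\tilde g)\le0$. Because
$p=\tilde p$ at $z$, we may replace $b(t,y)$ by $b(t,y)-b(t,x)$ in the second
term, which is then at most $e^\eta(t)+\tilde e^\eta(t)$.

By Lemma \ref{lm:max} and symmetry,
$|W(t,z)|\le\int_0^T(e^\eta+\tilde e^\eta)$. We let $\eta\to0$ and use
Lemma \ref{lm:error}.
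\end{proof}

\begin{Proposition}\label{pr:solvable}
The Kolmogorov equation is strongly solvable along the marginals of any
solution.
\end{Proposition}

\begin{proof}
Fix $s<t$. We prove that the pairs $(u(t,\cdot),(\partial_r+\LL_r)u)$, with
$u\in C^2([s,t]\times I)$, are dense in $L^1(\mu_t)\times L^1(\nu)$. By the
Hahn--Banach theorem it suffices to consider real Borel functions $m_*$ and
$m$, bounded by $1$, such that
\[
\int u(t,\cdot)\,m_*\ud\mu_t=\int(\partial_r+\LL_r)u\;m\ud\nu
\qquad\text{for all }u,
\]
and to show that they vanish. Put $\sigma_*=m_*\mu_t$ and
$\sigma_r=m(r,\cdot)\mu_r$. Taking $u(r,y)=\theta(r)f(y)$ and integrating by
parts in $r$, we get
\begin{equation}\label{eq:forward}
\int f\ud\sigma_*=\int_s^t\!\!\int\LL_{r'}f\ud\sigma_{r'}\ud r',\qquad
\int f\ud\sigma_r=\int_s^r\!\!\int\LL_{r'}f\ud\sigma_{r'}\ud r'
\end{equation}
for $f\in C^2(I)$ and almost every $r$. By separability the exceptional set
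does not depend on $f$.

Fix $\eta$ and set $\dot\Psi(r)(x)=\int\LL_r\chi_z\ud\sigma_r$. Let
$\Sigma,q,J$ be associated with the pair $(\mu_r,\sigma_r)$. By
\eqref{eq:forward}, $\Psi(r)(x)=\Sigma(z)$ for almost every $r$ and all $x$.
Take such an $r$ and a maximum point $x$ of $\Psi(r)$. If $x=\pm\infty$, then
$\dot\Psi(r)(x)=0$. Otherwise Lemma \ref{lm:flux}(ii) gives $q(z)=0$ and
$J(z)\le0$, so that
\[
\dot\Psi(r)(x)=J(z)-\int\big(b(r,y)-b(r,x)\big)P_z(y)\,\sigma_r(\mathrm dy)
\le e^\eta(r).
\]
We apply Lemma \ref{lm:max}, and then repeat the argument with $(-m_*,-m)$.
It follows that $|\int\chi_z\ud\sigma_*|$ and, for almost every $r$,
$|\int\chi_z\ud\sigma_r|$ are at most $\int_0^Te^\eta$. Letting $\eta\to0$,
Lemma \ref{lm:error} shows that these measures are zero.
\end{proof}

Let $\tr$ be the normalized trace on $N\times N$ matrices. Let $H^N$, $N\ge1$,
be Hermitian Brownian motions on a common probability space, normalized by
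$\mathbb E\tr\big((H^N_t)^2\big)=t$. For a deterministic Hermitian matrix
$X_0^N$, the equation
\begin{equation}\label{eq:matrix}
X^N_t=X^N_0+\int_0^tb(r,X^N_r)\ud r+H^N_t
\end{equation}
has a bounded drift and nondegenerate additive noise. It therefore has a unique
strong solution \cite{Ver}.

\begin{Theorem}\label{th:holder}
Assume Hypothesis \ref{hp:b} and let $\mu_0$ be a compactly supported
probability measure on $\R$.
\begin{itemize}
\item[(i)] Equation \eqref{eq:sde} has a solution with initial distribution
$\mu_0$, and the law of $(X,S)$ is the same for all such solutions. Both
conclusions of Theorem \ref{th:criterion} hold.
\item[(ii)] Suppose that $\sup_N\|X_0^N\|<\infty$ and that the spectral
distribution of $X_0^N$ tends to $\mu_0$. Then almost surely, for every $n$ and
all $t_1,\dots,t_n\in[0,T]$,
\[
\lim_{N\to\infty}\tr\big(X^N_{t_1}\cdots X^N_{t_n}\big)
=\tau\big(X_{t_1}\cdots X_{t_n}\big).
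\]
\end{itemize}
\end{Theorem}

\begin{proof}
Everything in (i) except existence follows from
Propositions \ref{pr:marginals} and \ref{pr:solvable} and
Theorem \ref{th:criterion}. We prove existence together with (ii); suitable
diagonal matrices $X^N_0$ exist for every $\mu_0$.

Let $\mathscr D$ be the set of rational multiples of $T$ in $[0,T]$. Almost
surely, the following two statements hold for all $s<t$ in $\mathscr D$.
\begin{itemize}
\item[(a)] $\limsup_N\sup_{r\in[s,t]}\|H^N_r-H^N_s\|\le3\sqrt{t-s}$.
\item[(b)] Let $A^N$ be the family of the matrices $X^N_r,H^N_r$, with $r$ in a
fixed finite subset of $\mathscr D\cap[0,s]$, and let $F$ be a monomial. Then
$\tr F(A^N,H^N_t-H^N_s)$ differs by $o(1)$ from the trace obtained on replacing
$H^N_t-H^N_s$ with a semicircular element of variance $t-s$ free from $A^N$.
\end{itemize}
Statement (a) follows from L\'evy's maximal inequality, the exponential tail
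bound for the norm of a GUE matrix \cite{AGZ} and the Borel--Cantelli lemma. It
implies that $\sup_N\sup_r\|X^N_r\|<\infty$. Statement (b) is Voiculescu's
asymptotic freeness. Indeed, condition on the past at time $s$. On the event
that the matrices in $A^N$ have norm at most $K$, Wick's formula bounds the
mean square of the difference by $C(F,K,T)N^{-2}$, see \cite[Chapters 4 and
5]{MS}. The Borel--Cantelli lemma applies for each integer $K$.

Fix an outcome satisfying (a) and (b), and a free ultrafilter on $\mathbb N$.
Let $X_t$ and $S_t$ be the classes of $(X^N_t)_N$ and $(H^N_t)_N$ in the tracial
ultraproduct of the matrix algebras, and let $\A_t=W^*(X_r,S_r:r\le t)$. By (a)
and \eqref{eq:matrix},
\[
\limsup_N\sup_{|r-r'|\le\delta}
\big(\|X^N_r-X^N_{r'}\|+\|H^N_r-H^N_{r'}\|\big)\le C\sqrt\delta .
\]
So $X$ and $S$ are norm continuous. By (b), $S_t-S_s$ is semicircular of
variance $t-s$ and free from $\A_s$ when $s<t$ lie in $\mathscr D$. By
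continuity this holds for all $s<t$.

Approximating $b$ by polynomials shows that $(r,Y)\mapsto b(r,Y)$ is uniformly
norm continuous on bounded sets of Hermitian matrices, uniformly in $N$. Thus
the integral in \eqref{eq:matrix} differs from its Riemann sums by an amount
whose $\limsup_N$ tends to zero with the mesh. Continuous functional calculus
commutes with passage to the ultraproduct, so $(X,S)$ solves \eqref{eq:sde},
with initial distribution $\mu_0$. By uniqueness, its law depends neither on
the outcome nor on the ultrafilter. This proves (ii).
\end{proof}

\begin{Remark}
\begin{enumerate}
\item Solutions are bounded in norm, so $b$ can be modified outside a compact
interval. Uniqueness therefore holds when Hypothesis \ref{hp:b} is satisfied
only locally in $x$.
\item The rate in Hypothesis \ref{hp:b} is used only in Lemma \ref{lm:error}.
The conclusion of that lemma is immediate if $\omega(0+)=0$ and $\mu_t$ has a
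density $\rho_t$ with $\int_0^T\|\rho_t\|_\infty\ud t<\infty$. So for every
continuous $b$, uniqueness in law holds among solutions with this property. We
have not proved unconditional uniqueness for all continuous drifts.
\end{enumerate}
\end{Remark}

\subsection{Finite free Fisher information}

\begin{Hypothesis}\label{hp:fisher}
The probability measure $\mu$ is supported in a compact interval $I$ and has a
density $\rho\in L^3(\R)$. The drift is $b=-g_0$, where
\[
g_0(x)=\mathrm{p.v.}\int\frac{\rho(y)}{x-y}\ud y .
\]
\end{Hypothesis}

A compactly supported distribution has finite free Fisher information exactly
when it has a density in $L^3$, and its conjugate variable is then $2g_0$; see
\cite{Voi} and \cite[Chapter 8]{MS}. By the theorem of M.~Riesz, $g_0$ belongs
to $L^3(\R)$, hence to $L^2(\mu)$, and $g$ is its Poisson integral. For a
stationary solution with marginal $\mu$ the generator is
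\[
\LL f=L_\mu f-g_0f',\qquad f\in C^2(I).
\]
If $f=0$ $\mu$-almost everywhere, then $f$ and $f'$ vanish on the support of
$\mu$, and $\LL f=0$ $\mu$-almost everywhere. So $\LL$ is a densely defined
operator in $L^1(\mu)$.

\begin{Proposition}\label{pr:range}
Under Hypothesis \ref{hp:fisher}, $(1-\LL)C^2(I)$ is dense in $L^1(\mu)$.
\end{Proposition}

\begin{proof}
Let $m$ be real with $|m|\le1$, put $\sigma=m\mu$, and suppose that
$\int(f-\LL f)\ud\sigma=0$ for all $f\in C^2(I)$. We must show that $\sigma=0$.

The choice $f=1$ gives $\sigma(\R)=0$. So $\Sigma_0(x)=\sigma((-\infty,x])$ is
continuous with compact support. The function $\Sigma$ is its Poisson integral,
and $\Sigma(\cdot+i\eta)\to\Sigma_0$ uniformly as $\eta\to0$. The choice
$f=\chi_z$ gives, by \eqref{eq:J},
\begin{equation}\label{eq:SJE}
\Sigma=J+E,\qquad
E(z)=\int\big(g_0(y)-g(z)\big)P_z(y)\,\sigma(\mathrm dy).
\end{equation}
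By the Cauchy--Schwarz inequality,
$E(z)^2\le p(z)\int(g_0(y)-g(z))^2P_z(y)\rho(y)\ud y$. For fixed $\eta$, both
marginals of the measure $P_z(y)\ud x\ud y$ are the Lebesgue measure. H\"older's
inequality for this measure yields
\begin{equation}\label{eq:E}
\int_\R\frac{E(z)^2}{p(z)}\ud x\le\|\rho\|_{L^3}
\Big(\iint|g_0(y)-g(z)|^3P_z(y)\ud x\ud y\Big)^{2/3}
\xrightarrow[\eta\to0]{}0 .
\end{equation}
The limit holds because translations are continuous in $L^3$ and
$g(\cdot+i\eta)\to g_0$ in $L^3$.

Suppose that $K=\max\Sigma_0>0$. For small $\eta$, the function
$\Sigma(\cdot+i\eta)$ attains its maximum over $\R$. By uniform convergence we
can choose $\eta_n\to0$ and maximum points $x_n$ converging to some $x_0$ with
$\Sigma_0(x_0)=K$. Put $z_n=x_n+i\eta_n$. By Lemma \ref{lm:flux}(ii),
\begin{equation}\label{eq:Jneg}
J(z_n)\le0 .
\end{equation}

Choose a rectangle $\mathscr R=[c_1,c_2]\times\,]0,\eta_0]$, with
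$c_1<x_0<c_2$, on which $\Sigma\ge3K/4$. The Hardy--Littlewood maximal
functions of $\rho$, $g_0$ and $g_0\rho$ are finite almost everywhere, and we
take $c_1,c_2$ among the points where all three are finite. Then $E$ is bounded
on the two vertical sides of $\mathscr R$. By Lemma \ref{lm:flux}(iii),
\[
w=\frac{(K/2-J)^+}{p}
\]
is subharmonic. On $\mathscr R$, \eqref{eq:SJE} gives
$K/2-J\le E-K/4\le E^2/K$, so that
\begin{equation}\label{eq:w}
w\le\frac{E^2}{Kp}\qquad\text{on }\mathscr R .
\end{equation}

Consider the positive harmonic function $V(z)=P_z(c_1)+P_z(c_2)$. On the
vertical sides $V\ge1/(\pi\eta)$, and on the top side $V$ is bounded below.
Also $p/\eta$ is bounded below on $\mathscr R$ by a positive constant. Hence
$w\le CV$ on these three sides, for some $C$. For $0<\delta<\eta_0$, the maximum
principle in $[c_1,c_2]\times[\delta,\eta_0]$ gives
\[
w(z)\le CV(z)+\int_{c_1}^{c_2}P_{z-i\delta}(x')\,w(x'+i\delta)\ud x',
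\qquad z\in\mathscr R,\ \eta>\delta .
\]
For fixed $z$, the last integral tends to $0$ as $\delta\to0$, by
\eqref{eq:w} and \eqref{eq:E}. Thus $w\le CV$ on $\mathscr R$.

By \eqref{eq:Jneg} we obtain $K/2\le CV(z_n)p(z_n)$ for large $n$. But
$V(z_n)=O(\eta_n)$, since $c_1<x_0<c_2$, and $p(z_n)=O(\eta_n^{-1/3})$, since
$\rho\in L^3$. This is a contradiction. So $\Sigma_0\le0$. The same argument
for $-m$ gives $\Sigma_0=0$, that is, $\sigma=0$.
\end{proof}

\begin{Theorem}\label{th:fisher}
Assume Hypothesis \ref{hp:fisher}.
\begin{itemize}
\item[(i)] The closure $\overline\LL$ of $(\LL,C^2(I))$ generates a strongly
continuous contraction semigroup on $L^1(\mu)$.
\item[(ii)] The equation $\mathrm dX_t=-g_0(X_t)\ud t+\mathrm dS_t$ has a
stationary solution with marginal $\mu$, and the law of $(X,S)$ is the same for
all such solutions. Both conclusions of Theorem \ref{th:criterion} hold.
\end{itemize}
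\end{Theorem}

\begin{proof}
(i) Symmetrizing \eqref{eq:L} and using the antisymmetry of the Hilbert
transform,
\[
\int L_\mu f\ud\mu=\frac12\iint\frac{f'(y)-f'(y')}{y-y'}\,
\mu(\mathrm dy)\mu(\mathrm dy')=\int g_0f'\ud\mu .
\]
So $\int\LL f\ud\mu=0$ for all $f\in C^2(I)$. For real $f$ and convex
$\gamma\in C^2(\R)$, the chain rule \eqref{eq:chain} then gives
$\int\gamma'(f)\LL f\ud\mu\le0$. Taking $\gamma(u)=\sqrt{u^2+\varepsilon}$ and
letting $\varepsilon\to0$, we get $\int\sgn(f)\LL f\ud\mu\le0$. Thus $\LL$ is
dissipative in $L^1(\mu)$, and (i) follows from Proposition \ref{pr:range} and
the Lumer--Phillips theorem.

(ii) Existence is due to Dabrowski. It is shown in \cite[Section 3]{Da10}
that, when the free Fisher information is finite, the equation whose drift is
$-\frac12$ times the conjugate variable has a stationary solution in some
tracial von Neumann algebra.

For uniqueness we verify Definition \ref{def:strong}. Let
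$f\in D(\overline\LL^{\,2})$. The function $u(r)=e^{(t-r)\overline\LL}f$ belongs
to $C^1([s,t];D(\overline\LL))$, for the graph norm, and satisfies
$(\partial_r+\overline\LL)u=0$. Since $C^2(I)$ is a core, $u$ is a limit in that
space of polynomials in $r$ with coefficients in $C^2(I)$. These satisfy
\eqref{eq:approx}. As $D(\overline\LL^{\,2})$ is dense in $L^1(\mu)$, a diagonal
argument covers every $f\in C(I)$. Theorem \ref{th:criterion} now applies.
\end{proof}

\section{An example}\label{sec:example}

The sign in Lemma \ref{lm:flux}(ii) comes from the order of the real line. We
show here that Theorem \ref{th:holder} does not extend to systems. The reason
is that two auxiliary free variables allow the drift to compute a trace, and
the trace of a solution is not affected by the noise.

By a \emph{noncommutative function} we mean a map, defined on triples of
self-adjoint operators, that is a uniform norm limit of noncommutative
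polynomials on every bounded set. We take $T=1$, and $(S^1,S^2,S^3)$ denotes
three free Brownian motions that are free from each other and from the initial
datum.

\begin{Proposition}\label{pr:example}
Let $0<\alpha<1$. There is a bounded self-adjoint noncommutative function
$\mathbf b$ such that
\[
\|\mathbf b(X)-\mathbf b(Y)\|\le C\max_j\|X^j-Y^j\|^\alpha
\]
and such that the system
\begin{equation}\label{eq:system}
\mathrm dX^1_t=\mathbf b(X_t)\ud t+\mathrm dS^1_t,\qquad
\mathrm dX^j_t=-\tfrac12X^j_t\ud t+\mathrm dS^j_t,\quad j=2,3,
\end{equation}
has two solutions with the same initial datum and different laws.
\end{Proposition}

\begin{proof}
We use two facts from \cite{AP10,AP16}. A function of class $C^{1,1/2}$ with
compactly supported derivative is Lipschitz for the operator norm. A function
that is H\"older continuous of order $\lambda\in\,]0,1[$ is H\"older continuous
of the same order for the operator norm.

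Let $F$ be the distribution function of the standard semicircular law, which is
of class $C^{1,1/2}$. Let $\theta\in C_c^\infty(\R)$ be real and equal to the
identity on $[-4,4]$. For a triple $X$ put
\[
U_j=e^{2\pi iF(X^j)},\qquad
\Theta(c)=\tfrac12\big(U_2cU_2^*+U_3cU_3^*\big),\qquad a=\theta(X^1),
\]
and
\[
\mathbf t(X)=a+\sum_{n\ge0}2^{-n/2}\,
\theta\Big(2^{n/2}\big(\Theta^{n+1}(a)-\Theta^n(a)\big)\Big).
\]
This is a truncated form of the classical averaging procedure of Dixmier and
Powers. The $n$-th term has norm at most $C2^{-n/2}$ and Lipschitz constant at
most $C(n+1)$. Hence $\mathbf t$ is a bounded noncommutative function, H\"older
continuous of every order below $1$. Fix $\lambda\in\,]\alpha,1[$ and let
$\mathbf b=|\mathbf t|^\lambda$. It has the required regularity.

Let $X^1_0=0$ and let $X^2_0,X^3_0$ be free standard semicircular elements. The
last two equations of \eqref{eq:system} are linear. At each time their
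solutions are standard semicircular, and $S^1_t,X^2_t,X^3_t$ are free. So $U_2$
and $U_3$ are free Haar unitaries, free from $S^1_t$.

Let $X^1_t=c(t)+S^1_t$ with a scalar $c(t)\in[0,1]$. Then $\|X^1_t\|\le3$, so
$a=X^1_t$. The conjugates of $S^1_t$ by the $2^n$ words of length $n$ in $U_2$
and $U_3$ form a free family. Therefore $\Theta^n(a)-c(t)$ is semicircular of
variance $2^{-n}t$, and its norm is at most $2\cdot2^{-n/2}$. All the
truncations in $\mathbf t$ are then inactive, the series telescopes, and
$\mathbf t(X_t)=c(t)$.

The first equation of \eqref{eq:system} thus reduces to $\dot c=c^\lambda$,
$c(0)=0$. It is solved by $c=0$ and by $c(t)=((1-\lambda)t)^{1/(1-\lambda)}$.
Since $\tau(X^1_t)=c(t)$, the two solutions have different laws.
\end{proof}

\begin{Remark}
For each $N$, the matrix version of \eqref{eq:system} is unique in law by
Girsanov's theorem. So uniqueness at every finite size does not by itself pass
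to the free limit, even for a drift that is almost Lipschitz.
\end{Remark}

\end{document}
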